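\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title[Boundary decay for non-symmetric stable processes]{A short proof of the boundary decay rate of harmonic functions for non-symmetric stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Juszczyszyn's theorem on the exact boundary decay of functions harmonic for a non-symmetric strictly $\alpha$-stable process. The proof rests on an approximate mean value property of a power of the distance to the boundary. It needs no boundary Harnack inequality, no barrier computation and no blow-up, and it treats all $\alpha\in(0,2)$ at once.
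\end{abstract}

\maketitle

\section{Introduction}

Harmonic functions of a symmetric $\alpha$-stable process decay at a smooth boundary like the distance to the power $\alpha/2$. Without symmetry, the exponent depends on the direction of the normal. T.~Juszczyszyn \cite{J} proved that a harmonic function divided by the appropriate variable power of the distance has a boundary limit. Here we deduce this theorem directly from the classical harmonic function of a half-line and the formulae of Dynkin and Ikeda--Watanabe.

\smallskip

The usual route to such limits is the boundary Harnack inequality (BHI), which says that two positive harmonic functions vanishing on the same part of the complement are comparable. For the isotropic stable process it was proved by K.~Bogdan \cite{B97} in Lipschitz domains, and a uniform version for all open sets is due to K.~Bogdan, T.~Kulczycki and M.~Kwa\'snicki \cite{BKK08}. Both papers deduce, by reduction of oscillation, that ratios of harmonic functions have boundary limits. For non-symmetric processes, BHI was obtained by K.~Bogdan, T.~Kumagai and M.~Kwa\'snicki \cite{BKK15}, and the limits of ratios in \cite{JK,KSV}.

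\smallskip

The proof in \cite{J} combines the theorem on limits of ratios with a pointwise bound for the generator applied to the power of the distance. This bound takes up much of that paper, treats $\alpha<1$, $\alpha=1$ and $\alpha>1$ separately, and is followed by a mollification argument. Independently, S.~Dipierro, X.~Ros-Oton, J.~Serra and E.~Valdinoci \cite{DRSV} proved H\"older continuity of the quotient for bounded weak solutions, general stable operators and $C^{1,\gamma}$ domains. They use interior estimates, a Liouville theorem derived from a BHI, and blow-up. For symmetric operators, F.~Grube and X.~Ros-Oton \cite{GR} recently obtained two-sided decay bounds by a dyadic comparison with half-space solutions. Their boundary expansion again comes from a Liouville theorem and compactness.

\smallskip

We prove the following statement. Here $x_D$ denotes the point of $\partial D$ nearest to $x\in D$. Where there are several such points, any Borel choice is allowed.

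\begin{theorem}\label{thm:main}
Let $X$ be a strictly $\alpha$-stable L\'evy process in $\R^d$, $\alpha\in(0,2)$, with L\'evy density $\nu(y)=|y|^{-d-\alpha}\vartheta(y/|y|)$, where $\vartheta$ lies between two positive constants. Let $D$ be a bounded open set of class $C^{1,\gamma}$, $\gamma\in(0,1]$, and put
\begin{equation}\label{eq:beta}
\beta(x)=\alpha\,\PP^0(\langle X_1,x-x_D\rangle<0),\qquad x\in D.
\end{equation}
Let $z\in\partial D$, and let $f\ge0$ be harmonic in $D\cap B(z,R_0)$ and vanish continuously on $D^c\cap B(z,R_0)$. Then
\[
\lim_{D\ni x\to z}\frac{f(x)}{|x-x_D|^{\beta(x)}}
\]
exists and is finite. It is positive unless $f$ is identically zero in $D\cap B(z,R_0)$.
\end{theorem}

This contains \cite[Theorem~1.1]{J}, where $\vartheta$ is positive and H\"older continuous, and $D$ is $C^{1,1}$ for $\alpha<1$ and $C^{2,\alpha-1+\epsilon}$ for $\alpha\ge1$. One sign has been corrected. The arXiv version of \cite{J} prints ``$>0$'' in \eqref{eq:beta}, which gives the exponent for the dual process $-X$; see Theorem~\ref{thm:line}. The two exponents add up to $\alpha$. Where they differ, Theorem~\ref{thm:main} shows that only \eqref{eq:beta} gives a finite positive limit.

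\smallskip

Our contribution is the proof. As in \cite{J}, we compare $g(x)=|x-x_D|^{\beta(x)}$ with the harmonic function of the half-space tangent at $x_D$. However, we integrate their difference against an exit distribution instead of the singular kernel $\nu$. A single moment estimate then shows that $g$ has the mean value property at scale $r$ up to a factor $1+O(r^\theta)$ (Lemma~\ref{lem:key}). We use this once to bound $f/g$, and once to show that its upper and lower limits agree. No induction over scales is needed.

The estimates \eqref{eq:IW} and \eqref{eq:exit} below are standard tools from proofs of BHI \cite{BKK08,BKK15}. The last step is a qualitative form of the reduction of oscillation in \cite{B97,BKK08}; for the quotient by a power of the distance, compare X.~Ros-Oton and J.~Serra \cite{RS}.

\section{Preliminaries}

\subsection{Notation and standard tools}

Throughout, $X$ and $D$ are as in Theorem~\ref{thm:main}. The letters $c,C$ stand for positive constants that depend only on $X$ and $D$ and may change from line to line, and $A\asymp B$ means $cB\le A\le CB$. We write $a_\pm=\max(\pm a,0)$. For an open set $U$, let $\delta_U(y)=\operatorname{dist}(y,U^c)$ and let $\tau_U$ be the first exit time from $U$. If $U$ is bounded and $x\in U$, then $0<\E^x\tau_U<\infty$.

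A Borel function $f\colon\R^d\to[0,\infty)$ is \emph{harmonic} in an open set $V$ if $f(x)=\E^xf(X_{\tau_U})$ whenever $U$ is open and bounded, $\overline U\subset V$ and $x\in U$. It \emph{vanishes continuously} on a set if it is zero and continuous at each point of that set.

For a Borel function $u$, define the tail integral
\[
T_{x,r}(u)=\int_{|y-x|\ge2r}\frac{u(y)}{|y-x|^{d+\alpha}}\,dy .
\]
If $u\ge0$ and $U$ is open with $x\in U\subset B(x,r)$, the Ikeda--Watanabe formula \cite{IW} gives
\begin{equation}\label{eq:IW}
\begin{aligned}
\E^x\bigl[u(X_{\tau_U});\,|X_{\tau_U}-x|\ge2r\bigr]
&=\E^x\int_0^{\tau_U}\!\!\int_{|y-x|\ge2r}u(y)\,\nu(y-X_t)\,dy\,dt\\
&\asymp T_{x,r}(u)\,\E^x\tau_U ,
\end{aligned}
\end{equation}
because $|y-X_t|\asymp|y-x|$ under the integral.

Fix a smooth $\phi\colon\R^d\to[0,1]$ equal to $0$ on $B(0,1/2)$ and to $1$ outside $B(0,1)$, and set $\phi_{a,s}(y)=\phi((y-a)/s)$. By scaling, the generator of $X$ applied to $1-\phi_{a,s}\in C_c^\infty$ is bounded in absolute value by $Cs^{-\alpha}$. For every stopping time $\tau$ with finite mean, Dynkin's formula \cite[Chapter~V]{Dy} therefore yields
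\begin{equation}\label{eq:dynkin}
\E^x\phi_{a,s}(X_\tau)\le\phi_{a,s}(x)+Cs^{-\alpha}\,\E^x\tau .
\end{equation}
In particular, with $a=x$,
\begin{equation}\label{eq:exit}
\PP^x(|X_\tau-x|\ge s)\le Cs^{-\alpha}\,\E^x\tau,\qquad s>0.
\end{equation}

\subsection{Properties of the process $X$}

We use one classical one-dimensional result, which is also the starting point of \cite{J}. It is the stable case of a theorem of Silverstein \cite{S}. See \cite[Lemma~1]{CD} for a short proof, and \cite[Section~1.2]{CC} and \cite[Chapter~VIII]{Be} for the exponent and its range.

\begin{theorem}\label{thm:line}
Let $Y$ be a real strictly $\alpha$-stable process with jumps of both signs, and let $b=\alpha\PP^0(Y_1<0)$. Then $0<b<\alpha$ and $b\le1$. For every starting point $y>0$, the process $(Y_t)_+^b$, stopped when $Y$ first enters $(-\infty,0)$, is a martingale.
\end{theorem}

This applies to $\langle X_t,e\rangle$ for each unit vector $e$. We write $b(e)=\alpha\PP^0(\langle X_1,e\rangle<0)$.

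\begin{corollary}\label{cor:half}
Let $w\in\R^d$ and $h(y)=\langle y-w,e\rangle_+^{b(e)}$. Then $\E^xh(X_{\tau_U})=h(x)$ for every bounded open set $U\subset\{h>0\}$ and every $x\in U$.
\end{corollary}

\begin{proof}
By optional stopping, $h(x)=\E^x[h(X_{\tau_U});\tau_U\le t]+\E^x[h(X_t);\tau_U>t]$. As $t\to\infty$, the first term increases to $\E^xh(X_{\tau_U})$. The second tends to $0$, since $h$ is bounded on $U$.
\end{proof}

\begin{lemma}\label{lem:holder}
The function $b$ is H\"older continuous on the unit sphere. In particular, its extreme values satisfy $0<b_{\min}\le b_{\max}<\alpha$.
\end{lemma}

\begin{proof}
The lower bound on $\nu$ gives $|\E^0\exp(it\langle X_1,e\rangle)|\le\exp(-c|t|^\alpha)$, so $\langle X_1,e\rangle$ has a density bounded uniformly in $e$. If exactly one of $\langle X_1,e\rangle$ and $\langle X_1,e'\rangle$ is negative, then $|\langle X_1,e\rangle|\le|e-e'||X_1|$. Hence, by \eqref{eq:exit} with $\tau=1$,
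\[
|b(e)-b(e')|\le\alpha\PP^0(|X_1|\ge s)+\alpha\PP^0\bigl(|\langle X_1,e\rangle|\le s|e-e'|\bigr)\le Cs^{-\alpha}+Cs|e-e'| .
\]
Take $s=|e-e'|^{-1/2}$.
\end{proof}

\subsection{Geometry of $D$}

For $w\in\partial D$, let $n(w)$ be the inward unit normal and let $H_w=\{y:\langle y-w,n(w)\rangle>0\}$. Since $D$ is $C^{1,\gamma}$, the map $n$ is H\"older continuous and
\begin{equation}\label{eq:flat}
|\delta_D(y)-\delta_{H_w}(y)|\le C|y-w|^{1+\gamma},\qquad y\in\R^d .
\end{equation}
Indeed, both distances are at most $s=|y-w|$, so only small $s$ matter. For such $s$, inside $B(w,3s)$ the set $D$ lies between the two translates $H_w\pm Cs^{1+\gamma}n(w)$.

Put $\beta(w)=b(n(w))$ for $w\in\partial D$. For $y\in D$ we have $y=y_D+\delta_D(y)n(y_D)$, so $\beta(y)=\beta(y_D)$. Also, $|y_D-w|\le2|y-w|$. By Lemma~\ref{lem:holder}, we can fix $\theta>0$ so small that $\theta\le\gamma b_{\min}$, $b_{\max}+\theta<\alpha$ and
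\begin{equation}\label{eq:betaholder}
|\beta(y)-\beta(w)|\le C|y-w|^{2\theta},\qquad y\in D,\ w\in\partial D .
\end{equation}
Define $g(y)=\delta_D(y)^{\beta(y)}$ for $y\in D$ and $g(y)=0$ otherwise, and let $h_w(y)=\delta_{H_w}(y)^{\beta(w)}$.

\begin{lemma}\label{lem:gh}
For all $w\in\partial D$ and $y\in\R^d$ we have $|g(y)-h_w(y)|\le C|y-w|^{\beta(w)+\theta}$.
\end{lemma}

\begin{proof}
Write $s=|y-w|$, $\beta=\beta(w)$ and $\delta=\delta_D(y)\le s$. Since $g$ is bounded and $h_w(y)\le s^\beta$, we may assume that $s\le1$ and that the right side of \eqref{eq:betaholder} is at most $\theta/2$. As $\beta\le1$, \eqref{eq:flat} gives
\[
|\delta^\beta-h_w(y)|\le Cs^{(1+\gamma)\beta}\le Cs^{\beta+\theta}.
\]
This settles the case $y\notin D$. For $y\in D$, the mean value theorem in the exponent gives, in addition,
\[
|g(y)-\delta^\beta|\le Cs^{2\theta}\,|\log\delta|\,\delta^{\beta-\theta/2}\le Cs^{2\theta}\delta^{\beta-\theta}\le Cs^{\beta+\theta}. \qedhere
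\]
\end{proof}

\section{Proof of the main theorem}

For the process started at $x\in D$, let $\sigma_r$ be the first exit time from
\[
D\cap H_{x_D}\cap B(x,r),
\]
and let $Z_r=|X_{\sigma_r}-x|$. The following lemma is the core of the argument.

\begin{lemma}\label{lem:key}
There is $r_0>0$ such that, whenever $x\in D$ and $\delta_D(x)\le r\le r_0$,
\begin{gather}
|\E^xg(X_{\sigma_r})-g(x)|\le Cr^\theta g(x),\label{eq:mean}\\
\E^x\sigma_r\asymp r^{\alpha-\beta(x)}g(x),\label{eq:time}\\
T_{x,r}(g)\ge c\,r^{\beta(x)-\alpha}.\label{eq:tail}
\end{gather}
\end{lemma}

\begin{proof}
Write $h=h_{x_D}$, $\delta=\delta_D(x)$, $\beta=\beta(x)$ and $p=\beta+\theta<\alpha$. Then $h(x)=g(x)=\delta^\beta$. By the definition of $h$ and Lemma~\ref{lem:gh},
\begin{equation}\label{eq:h}
\langle y-x,n(x_D)\rangle_+^\beta\le h(y)\le(\delta+|y-x|)^\beta,\qquad |g(y)-h(y)|\le C(\delta^p+|y-x|^p).
\end{equation}
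Thus $T_{x,s}(h)\ge cs^{\beta-\alpha}$ for all $s>0$, while $T_{x,r}(|g-h|)\le Cr^{\beta+\theta-\alpha}$. This proves \eqref{eq:tail} if $r_0$ is small. Moreover, by Corollary~\ref{cor:half} and \eqref{eq:IW},
\begin{equation}\label{eq:upper}
g(x)=\E^xh(X_{\sigma_s})\ge cs^{\beta-\alpha}\,\E^x\sigma_s\qquad\text{for all }s>0 ,
\end{equation}
which contains the upper bound in \eqref{eq:time}.

If $s<r$ and $Z_s<s$, then $X_{\sigma_s}\notin D\cap H_{x_D}$, so $\sigma_r=\sigma_s$ and $Z_r<s$. Hence for every $s>0$, the inequality $Z_r\ge s$ implies $Z_{s\wedge r}\ge s$. By \eqref{eq:exit} and \eqref{eq:upper},
\[
\PP^x(Z_r\ge s)\le Cs^{-\alpha}\,\E^x\sigma_{s\wedge r}\le Cs^{-\alpha}(s\wedge r)^{\alpha-\beta}g(x).
\]
Integration against $ps^{p-1}\,ds$ gives
\[
\E^xZ_r^p\le Cg(x)\biggl(\int_0^rs^{\theta-1}\,ds+r^{\alpha-\beta}\int_r^\infty s^{p-\alpha-1}\,ds\biggr)\le Cr^\theta g(x).
\]
Since also $\delta^p\le r^\theta g(x)$, it follows from \eqref{eq:h} that
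\begin{equation}\label{eq:error}
\E^x|g-h|(X_{\sigma_r})\le Cr^\theta g(x).
\end{equation}
Together with $\E^xh(X_{\sigma_r})=g(x)$, this proves \eqref{eq:mean}.

It remains to bound $\E^x\sigma_r$ from below. If $Z_r<r$, then $g$ or $h$ vanishes at $X_{\sigma_r}$, so $h\le|g-h|$ at that point. If $Z_r\ge r$, then $h(X_{\sigma_r})\le2Z_r^\beta$ by \eqref{eq:h}. Using \eqref{eq:error}, and then integrating \eqref{eq:exit} over $s\ge r$, we get
\[
g(x)=\E^xh(X_{\sigma_r})\le Cr^\theta g(x)+2\,\E^x[Z_r^\beta;Z_r\ge r]\le Cr^\theta g(x)+Cr^{\beta-\alpha}\,\E^x\sigma_r .
\]
For small $r_0$ the first term on the right is at most $g(x)/2$, and \eqref{eq:time} follows.
\end{proof}

From now on, $f$ and $z$ are as in Theorem~\ref{thm:main}. Fix $R\in(0,R_0/2)$ such that $f\le1$ on $B(z,2R)$. Since $f$ vanishes continuously on the compact set $D^c\cap\overline{B(z,2R)}$,
\begin{equation}\label{eq:vanish}
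\sup\{f(y):y\in B(z,2R),\ \delta_D(y)\le t\}\to0\qquad\text{as }t\to0 .
\end{equation}
The next lemma is routine, and we include its proof for completeness.

\begin{lemma}\label{lem:regular}
The function $f(y)(1+|y|)^{-d-\alpha}$ is integrable. Moreover, $f(x)=\E^xf(X_{\tau_U})$ for every open set $U\subset D\cap B(z,2R)$ and every $x\in U$.
\end{lemma}

\begin{proof}
Take a ball $B(x,2r)\subset D\cap B(z,2R)$. Then $f\le1$ on this ball, and $T_{x,r}(f)<\infty$ by harmonicity and \eqref{eq:IW} for $B(x,r)$. This proves the first claim.

For the second, let $\tau_k$ be the exit time from $U\cap\{\delta_D>1/k\}$, so that $f(x)=\E^xf(X_{\tau_k})$ for large $k$. The events $A_k=\{\tau_k=\tau_U\}$ increase. Outside $A_k$ we have $X_{\tau_k}\in U\cap\{\delta_D\le1/k\}$. By \eqref{eq:vanish} and monotone convergence, $f(x)=\E^x[f(X_{\tau_U});\bigcup_kA_k]$. Outside $\bigcup_kA_k$, quasi-left continuity shows that at time $\lim_k\tau_k$ the process is almost surely in $D^c\cap\overline U$. That time is therefore $\tau_U$, and $f(X_{\tau_U})=0$.
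\end{proof}

\begin{lemma}\label{lem:bounded}
The ratio $f/g$ is bounded on $D\cap B(z,R/2)$.
\end{lemma}

\begin{proof}
By \eqref{eq:IW}, \eqref{eq:time} and \eqref{eq:tail}, there is $\kappa\in(0,1)$ such that $\E^x[g(X_{\sigma_r});Z_r\ge2r]\ge2\kappa g(x)$ whenever $0<\delta_D(x)\le r\le r_0$. In view of \eqref{eq:mean}, we can fix $r\le\min(r_0,R/2)$ so small that
\begin{equation}\label{eq:contraction}
\E^x[g(X_{\sigma_r});Z_r<2r]\le(1-\kappa)g(x)\qquad\text{if }0<\delta_D(x)\le r .
\end{equation}
Let $\psi=\phi_{z,R}$ and $\eps>0$. Let $K$ be the least non-negative number such that
\begin{equation}\label{eq:K}
f\le Kg+\psi+\eps\qquad\text{on }B(z,2R).
\end{equation}
Such a number exists by \eqref{eq:vanish}, because $g\ge\min(t,1)$ on $\{\delta_D\ge t\}$.

Suppose that $x\in B(z,R)$ and $0<\delta_D(x)\le r$. Then $B(x,2r)\subset B(z,2R)$, and $f(x)=\E^xf(X_{\sigma_r})$ by Lemma~\ref{lem:regular}. On $\{Z_r<2r\}$ we use \eqref{eq:K}, followed by \eqref{eq:contraction} and \eqref{eq:dynkin}. On $\{Z_r\ge2r\}$ we use \eqref{eq:IW}. This gives
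\[
f(x)\le(1-\kappa)Kg(x)+\psi(x)+\eps+C\bigl(R^{-\alpha}+T_{x,r}(f)\bigr)\E^x\sigma_r .
\]
By Lemma~\ref{lem:regular} and \eqref{eq:time}, the last term is at most $Mg(x)$, with $M$ independent of $x$ and $\eps$. Enlarge $M$ so that $Mg\ge1$ on $\{\delta_D\ge r\}$. Then
\[
f\le\bigl((1-\kappa)K+M\bigr)g+\psi+\eps
\]
on all of $B(z,2R)$, since at each remaining point we have $f=0$, or $\psi=1$, or $Mg\ge1$. By minimality, $K\le(1-\kappa)K+M$, that is, $K\le M/\kappa$. Now let $\eps\to0$ in \eqref{eq:K}, and recall that $\psi=0$ on $B(z,R/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell$ and $L$ be the lower and upper limits of $f(x)/g(x)$ as $D\ni x\to z$. They are finite by Lemma~\ref{lem:bounded}. Fix $\eps>0$, and let $u$ be either of the functions
\[
f-(\ell-\eps)g,\qquad (L+\eps)g-f .
\]
In both cases the lower limit of $u/g$ at $z$ equals $\eps$, and $u\ge0$ on some ball $B(z,\rho)$ with $\rho\le R$.

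Let $r<\min(r_0,\rho/3)$ and $x\in D\cap B(z,r)$. Then $\delta_D(x)<r$, and $u\ge0$ on $B(x,2r)$. By Lemma~\ref{lem:regular} and \eqref{eq:mean}, and then by \eqref{eq:IW} and \eqref{eq:time},
\begin{align*}
\frac{u(x)}{g(x)}&\ge\frac{\E^xu(X_{\sigma_r})}{g(x)}-C(L+\eps)r^\theta\\
&\ge r^{\alpha-\beta(x)}\bigl(c\,T_{x,r}(u_+)-C\,T_{x,r}(u_-)\bigr)-C(L+\eps)r^\theta .
\end{align*}
Let $x\to z$ with $r$ fixed. Then $\beta(x)\to\beta(z)$, and $T_{x,r}(u_\pm)\to T_{z,r}(u_\pm)$ by Lemma~\ref{lem:regular} and dominated convergence. Hence
\[
c\,r^{\alpha-\beta(z)}T_{z,r}(u)\le\eps+Cr^{\alpha-\beta(z)}T_{z,r}(u_-)+C(L+\eps)r^\theta .
\]
Since $u_-=0$ on $B(z,\rho)$, the finite number $T_{z,r}(u_-)$ does not depend on $r$. So the right side tends to $\eps$ as $r\to0$.

Add these inequalities for the two choices of $u$, whose sum is $(L-\ell+2\eps)g$. Letting $x\to z$ in \eqref{eq:tail} shows that $r^{\alpha-\beta(z)}T_{z,r}(g)\ge c$. As $r\to0$ we therefore obtain
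\[
c\,(L-\ell)\le2\eps ,
\]
with $c$ independent of $\eps$. Thus $L=\ell$, and the limit exists.

Finally, suppose that $L=0$. Lemma~\ref{lem:regular}, \eqref{eq:IW} and \eqref{eq:time} give $L\ge c\,r^{\alpha-\beta(z)}T_{z,r}(f)$ for all small $r$, so $f=0$ almost everywhere. Let $x\in D\cap B(z,R_0)$, and let $\tau$ be the exit time from a small ball around $x$. By harmonicity and the Markov property,
\[
f(x)=\E^x[f(X_t);t<\tau]+\E^x[f(X_\tau);\tau\le t].
\]
The first term is zero because $X_t$ has a density, and the second tends to $0$ as $t\to0$. Hence $f(x)=0$.
\end{proof}

\begin{remark}
The pointwise bound for the generator in \cite{J} uses smoothness of $\beta$ of order greater than $\alpha$. This is the source of the stronger hypotheses and the separate cases there. In \eqref{eq:error}, it suffices that $g$ and $h$ agree to some order greater than $\beta(x)$, so any H\"older exponent will do. On the other hand, \eqref{eq:IW} uses both bounds on $\vartheta$, and we make no claim about the degenerate kernels treated in \cite{DRSV}.
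\end{remark}

\end{document}
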